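\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Label}{{\tt Label}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title{A Simple Partitioning Oracle for Bounded-Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Edelman, Hassidim, Nguyen, and Onak (RANDOM 2011) showed that bounded-degree graphs of constant treewidth have a partitioning oracle of complexity $\poly(1/\eps)$. We give a short, self-contained proof of their theorem. Every vertex runs a number of random walks and selects one endpoint as its label by min-wise hashing. The parts are the connected sets of equally labeled vertices. An entropy argument shows that few edges are cut.

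The simpler proof also gives better bounds. For maximum degree $d$ and treewidth $h$, the parts have size $\tilde O(hd^3/\eps^3)$, and the oracle makes $\tilde O(h^2d^{11}/\eps^{10})$ queries to the graph per answer. In the original bound, the exponent of $1/\eps$ grows with $h$. With different parameters, the same proof yields a polynomial oracle for all minor-free graphs, whose existence is a theorem of Kumar, Seshadhri, and Stolman (FOCS 2021).
\end{abstract}

\section{Introduction}

A graph of small degree and small treewidth falls into small pieces when a few well-chosen edges are deleted. Such edges are easy to find if one can read the whole graph. It is less clear how to find the piece of a given vertex after reading only a small portion of the graph, in such a way that the answers for different vertices agree. We show that random walks and a shared random ranking are enough.

\paragraph{Bounded Treewidth.}
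A \emph{tree decomposition} \cite{RS86} of a graph $G=(V,E)$ is a tree in which each node $i$ carries a \emph{bag} $X_i\subseteq V$, subject to two conditions. The endpoints of each edge share a bag, and for each vertex, the nodes whose bags contain it form a nonempty subtree. The \emph{treewidth} of $G$ is at most $h$ if some tree decomposition has at most $h+1$ vertices in every bag. The definition has two immediate consequences: deleting vertices does not increase treewidth, and the nodes whose bags meet a connected set of vertices form a subtree.

\paragraph{The Bounded-Degree Model.}
We work in the model of Goldreich and Ron~\cite{GR02}. The input is a simple graph on $n$ vertices with a known degree bound $d$. A query, which takes unit time, returns either the degree of a vertex or its $j$-th neighbor. As in~\cite{EHNO11}, an algorithm may draw and compare uniformly random numbers from $(0,1)$.

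\paragraph{Partitioning oracles.}
A \emph{partitioning oracle}, as defined by Hassidim, Kelner, Nguyen, and Onak~\cite{HKNO09}, receives a vertex and returns its part in a partition of $V$. The partition must be determined by the graph and the oracle's random choices. Its parts must be small, and if the graph belongs to the class for which the oracle is designed, then it should cut at most $\eps n$ edges.

The oracle of \cite{HKNO09} for minor-free graphs has complexity exponential in $\poly(1/\eps)$. Edelman, Hassidim, Nguyen, and Onak~\cite{EHNO11} achieved polynomial complexity for bounded treewidth. They show that most vertices lie in small connected sets with $O(h)$ neighbors, enumerate such sets, bound their overlaps by a covering lemma, and remove them in random order. For minor-free graphs, Levi and Ron~\cite{LR15} obtained quasi-polynomial complexity by repeated contraction. Kumar, Seshadhri, and Stolman~\cite{KSS21} then obtained polynomial complexity, with very large exponents, using truncated diffusions, sweep cuts, and a sequence of phases whose size thresholds are found by sampling. Their oracle was recently implemented with a short random seed~\cite{KLS26}. Levi and Shoshan~\cite{LS21} have a simpler construction for a relaxed notion called a covering partition oracle.

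\paragraph{Our Main Result.}
We prove the main theorem of \cite{EHNO11} in the following stronger form.

\begin{theorem}\label{thm:main}
Let $d,h\ge1$ be integers and let $\eps\in(0,1/2)$. There are an integer
$$k=O\left(\frac{h\,d^3\log(dh/\eps)}{\eps^3}\right)$$
and an oracle that, given query access to a graph $G=(V,E)$ of maximum degree at most $d$, evaluates a function $f:V\to2^V$ satisfying the following claims.
\begin{enumerate}
\item Every vertex $v$ belongs to $f(v)$.
\item If $w\in f(v)$, then $f(w)=f(v)$.
\item If $G$ has treewidth at most $h$, then with probability at least $9/10$, at most $\eps|V|$ edges $uv$ have $f(u)\ne f(v)$.
\item Every set $f(v)$ is connected and has at most $k$ vertices.
\item One evaluation of $f$ takes $O(dk^4)$ queries to $G$ and $O(k^5\log(k(Q+1)))$ time, where $Q$ is the number of earlier evaluations.
\item The function $f$ is determined by $G$ and the oracle's random choices, regardless of where it is evaluated.
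\end{enumerate}
\end{theorem}

Theorem~1 of \cite{EHNO11} has $k=O(d^5h^{O(h)}\log(d/\eps)/\eps^3)$, with $O(dk^{4h+7})$ queries and $\tilde O(k^{4h+O(1)}\log Q)$ time. Each of these bounds follows from ours.

\paragraph{Applications.}
Our oracle can replace that of \cite{EHNO11} in the applications given there. These include testers for minor-closed classes of bounded treewidth and additive approximations of maximum matching, minimum vertex cover, and minimum dominating set. Some of them take $d$ of order $1/\eps$, so it matters that our bounds are polynomial in $d$. A remark at the end of the paper extends the oracle to all minor-free graphs.

\subsection{Overview of Our Techniques}

Bounded treewidth guarantees the existence of a partition with small parts and few cut edges. The oracle never looks for this partition. We use it only in the analysis, to show that a random walk of length $T$ from a typical vertex stays inside a set of size $\poly(T)$. The endpoint of the walk therefore has average entropy $O(\log T)$.

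On the other hand, one step of the walk averages the endpoint distributions of adjacent vertices, and averaging distributions that are far apart increases entropy. Since $T$ steps gain only $O(\log T)$ entropy in total, at a typical time the distributions of adjacent vertices are close.

Each vertex now draws a label from its own endpoint distribution, using shared randomness so that close distributions usually give the same label. A polynomial number of sample walks suffices for this, again because the walks stay in small sets. The label of a vertex does not depend on any other label, so the oracle can find a part by breadth-first search.

\paragraph{Note:}
The individual tools are known. The closest earlier construction is due to Hutchcroft and Lopez~\cite{HL24}, who couple the walks from all vertices and group the vertices by endpoint in order to prove isoperimetric inequalities; see also~\cite{BHM25}. The inequality between entropy increments and total variation, of which Lemma~\ref{lem:increment} is a version, appears in \cite{EK10,BDKY15,Oza18}. Easo and Hutchcroft~\cite{EH23} use it to couple walks in graphs of low volume growth, and a related use of averaged entropy appears in recent work on fractional coloring~\cite{DDMNS26}. Min-wise hashing is due to Broder~\cite{Bro97}. Our random walk, and the search among equally labeled vertices, are also used in~\cite{KSS21}. What we add is the observation that the mere existence of a good partition bounds the entropy and also makes the coupling computable from few samples, so that these tools combine into an efficient oracle. Apart from textbook inequalities, the proof of Theorem~\ref{thm:main} uses no outside result.

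\section{Definitions}

Throughout, $G=(V,E)$ has $n$ vertices and maximum degree at most $d$. For a partition $P$ of $V$, the part containing $v$ is $P(v)$. For $1\le j\le d$, let $v_j$ be the $j$-th neighbor of $v$ if $j\le\deg(v)$, and let $v_j=v$ otherwise.

\begin{definition}
A step of the \emph{random walk} from $v$ picks $j\in\{1,\ldots,d\}$ uniformly, and then moves to $v_j$ or stays at $v$, with probability $1/2$ each. We denote by $p_v^t$ the distribution of the endpoint of a $t$-step walk from $v$.
\end{definition}

A step costs at most two queries. It moves to each neighbor with probability $1/(2d)$, so the transition matrix is symmetric and preserves the uniform distribution.

We write $\|\cdot\|$ for the $\ell_1$ norm and $H(p)=-\sum_wp(w)\ln p(w)$ for entropy. Recall that $H$ is concave and that a distribution on at most $s$ points has entropy at most $\ln s$. Pinsker's inequality states that $D(p\,\|\,q)=\sum_wp(w)\ln\frac{p(w)}{q(w)}$ is at least $\frac12\|p-q\|^2$; see \cite{CT06}. With $\mu=(p+q)/2$, it gives
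\begin{equation}\label{eq:midpoint}
H(\mu)-\frac{H(p)+H(q)}{2}=\frac{D(p\,\|\,\mu)+D(q\,\|\,\mu)}{2}\ge\frac{\|p-q\|^2}{8}.
\end{equation}

\section{Random Walks in Bounded-Treewidth Graphs}

The main lemma says that walks from the two ends of a typical edge have nearly the same endpoint distribution.

\begin{lemma}\label{lem:close}
If $G$ has treewidth at most $h$, then for every integer $T\ge1$,
$$\frac1T\sum_{t=0}^{T-1}\sum_{uv\in E}\|p_u^t-p_v^t\|\le dn\sqrt{\frac{2\ln\bigl(4d(h+1)T^2\bigr)}{T}}.$$
\end{lemma}

We prove it by comparing an upper and a lower bound on the total entropy $\Phi_t=\sum_{v\in V}H(p_v^t)$.

\subsection{A Partition That Traps the Walk}

The next lemma is the only place where we use tree decompositions. Its first half is a standard separator argument.

\begin{lemma}\label{lem:trap}
If $G$ has treewidth at most $h$, then for every integer $s\ge1$, there is a partition $P$ of $V$ into parts of size at most $s$ such that for all $t\ge0$,
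$$\sum_{v\in V}p_v^t\bigl(V\setminus P(v)\bigr)\le\frac{t(h+1)n}{s}.$$
\end{lemma}

\begin{proof}
We first find, by induction on $n$, a set $Z$ of at most $(h+1)n/s$ vertices such that all components of $G-Z$ have size at most $s$. If $n\le s$, take $Z=\emptyset$. Otherwise, root a tree decomposition with bags of size at most $h+1$, and let $W_i$ be the union of the bags at node $i$ and its descendants. Choose a deepest node $i$ with $|W_i|>s$. If a component of $G-X_i$ meets $W_i$, then the nodes whose bags meet this component form a subtree that avoids $i$ and contains a descendant of $i$. The component therefore lies in $W_{i'}$ for a child $i'$ of $i$, and has size at most $s$. So we can take $Z=X_i\cup Z'$, where $Z'$ is obtained by induction for $G-W_i$. Its size is at most $(h+1)+(h+1)(n-s)/s=(h+1)n/s$.

Let $P$ consist of the components of $G-Z$ and the single vertices of $Z$. At most $d|Z|$ edges join different parts. A walk from a uniformly random vertex is uniformly distributed at all times, so each step traverses any given edge with probability $1/(dn)$. Hence each step changes parts with probability at most $|Z|/n\le(h+1)/s$. A union bound over the $t$ steps proves the lemma.
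\end{proof}

\subsection{The Growth of Entropy}

\begin{lemma}\label{lem:increment}
For every $t\ge0$,
$$\Phi_{t+1}-\Phi_t\ge\frac1{4d}\sum_{uv\in E}\|p_u^t-p_v^t\|^2.$$
\end{lemma}

\begin{proof}
Conditioning on the first step gives $p_v^{t+1}=\frac1d\sum_{j=1}^d\frac12(p_v^t+p_{v_j}^t)$. By concavity and (\ref{eq:midpoint}),
$$H(p_v^{t+1})-H(p_v^t)\ge\frac1d\sum_{u:\,uv\in E}\left(\frac{H(p_u^t)-H(p_v^t)}{2}+\frac{\|p_u^t-p_v^t\|^2}{8}\right),$$
since the indices $j$ with $v_j=v$ contribute zero. Now sum over $v$. Each edge appears once in each direction, so the entropy differences on the right cancel and each squared distance is counted twice.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:close}}

\begin{proof}
Take $P$ from Lemma~\ref{lem:trap} with $s=(h+1)T^2$. The probabilities $\lambda_v=p_v^T(V\setminus P(v))$ sum to at most $n/T$. A $T$-step walk from $v$ has at most $(d+1)^T$ possible endpoints. Conditioning on whether the endpoint lies in $P(v)$, we get from the chain rule for entropy that
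$$H(p_v^T)\le\ln2+\ln s+\lambda_vT\ln(d+1).$$
Summing over $v$ gives $\Phi_T\le n\ln(2s(d+1))\le nL$, where $L=\ln(4d(h+1)T^2)$. Since $\Phi_0=0$, summing Lemma~\ref{lem:increment} over $t$ gives
$$\sum_{t=0}^{T-1}\sum_{uv\in E}\|p_u^t-p_v^t\|^2\le4dnL.$$
There are at most $Tdn/2$ terms. By the Cauchy--Schwarz inequality, the sum of the unsquared distances is at most $dn\sqrt{2TL}$. Divide by $T$.
\end{proof}

\section{Labels}

Fix a walk length $t$ and a sample size $m$. A \emph{token} is a pair $(w,i)\in V\times\{1,\ldots,m\}$. Give all tokens independent uniformly random \emph{ranks} in $(0,1)$. The ranks are shared by all vertices, and they are distinct with probability~$1$. The label $\ell(v)$ of a vertex $v$ is defined by Algorithm~\ref{alg:label}, where the walks are independent of the ranks and are drawn once for each $v$.

\begin{algorithm}[ht]
\caption{Procedure \Label$(v)$}\label{alg:label}
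Run $m$ independent $t$-step random walks from $v$\;
$A_v:=\{(w,i):\text{at least $i$ of these walks end at $w$}\}$\;
Let $(w,i)$ be the token of lowest rank in $A_v$\;
\Return $\ell(v):=w$\;
\end{algorithm}

Let $\hat p_v(w)$ be the fraction of the walks from $v$ that end at $w$, and let $e_v=\E\|\hat p_v-p_v^t\|$ be the expected sampling error.

\begin{lemma}\label{lem:label}
For all $u,v\in V$ and $S\subseteq V$:
\begin{enumerate}
\item[(a)] $\ell(v)$ has distribution $p_v^t$;
\item[(b)] $\Pr[\ell(u)\ne\ell(v)]\le\|p_u^t-p_v^t\|+e_u+e_v$;
\item[(c)] $e_v\le\sqrt{|S|/m}+2p_v^t(V\setminus S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the walks. The set $A_v$ has $m$ tokens, of which $m\hat p_v(w)$ have first coordinate $w$, and each token is equally likely to have the lowest rank. So $\ell(v)$ has distribution $\hat p_v$. Averaging over the walks proves (a).

Under the same conditioning, the labels of $u$ and $v$ agree whenever the lowest token of $A_u\cup A_v$ lies in $A_u\cap A_v$. They therefore differ with probability at most
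$$\frac{|A_u\triangle A_v|}{|A_u\cup A_v|}\le\frac{|A_u\triangle A_v|}{m}=\|\hat p_u-\hat p_v\|.$$
Averaging over the walks and applying the triangle inequality proves (b).

Finally, $\hat p_v(w)$ is nonnegative, with mean $p_v^t(w)$ and variance at most $p_v^t(w)/m$. Hence $\E|\hat p_v(w)-p_v^t(w)|$ is at most $\sqrt{p_v^t(w)/m}$, and also at most $2p_v^t(w)$. To get (c), sum the first bound over $w\in S$ using Cauchy--Schwarz, and the second over $w\notin S$.
\end{proof}

\section{The Partitioning Oracle (Proof of Theorem~\ref{thm:main})}

We define the partition globally, bound the number of edges it cuts, and then compute it locally.

\begin{proof}
Let $\delta=\eps/(50d)$ and $R=(h+1)/\delta$, and set
$$T=\lceil14\,\delta^{-2}\ln R\rceil,\qquad s=\lceil RT\rceil,\qquad m=\lceil s/\delta^2\rceil,\qquad k=2s.$$
Then $k=O(hd^3\eps^{-3}\log(dh/\eps))$, as required.

\medskip\noindent\emph{The partition.}
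Choose one walk length $t\in\{0,\ldots,T-1\}$ uniformly at random, and label all vertices by Algorithm~\ref{alg:label}. Delete the edges whose endpoints have different labels, and call the resulting connected components \emph{clusters}. Let $f(v)$ be the cluster of $v$ if that cluster has at most $k$ vertices, and let $f(v)=\{v\}$ otherwise. Claims 1, 2, 4, and 6 hold by construction, for every input graph.

\medskip\noindent\emph{The number of cut edges.}
Suppose that $G$ has treewidth at most $h$. Since $R\ge100d(h+1)$, we have $T\le15R^2\ln R\le R^3$, and so $4d(h+1)T^2\le R^7$. Lemma~\ref{lem:close} and the choice of $T$ give
\begin{equation}\label{eq:close}
\E_t\sum_{uv\in E}\|p_u^t-p_v^t\|\le dn\sqrt{\frac{14\ln R}{T}}\le\delta dn.
\end{equation}
Let $P$ be the partition given by Lemma~\ref{lem:trap} for the present value of $s$. For every $t<T$,
\begin{equation}\label{eq:escape}
\sum_{v\in V}p_v^t\bigl(V\setminus P(v)\bigr)\le\frac{T(h+1)n}{s}\le\delta n.
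\end{equation}

An edge is cut only if its endpoints have different labels or it lies inside a cluster of size greater than $k$. For the first kind, Lemma~\ref{lem:label}(c) with $S=P(v)$, together with (\ref{eq:escape}), shows that $\sum_ve_v\le n\sqrt{s/m}+2\delta n\le3\delta n$ for every $t<T$. By Lemma~\ref{lem:label}(b) and (\ref{eq:close}), the expected number of edges of this kind is at most $\delta dn+d\cdot3\delta n=4\delta dn$.

For the second kind, let $B=\{v:\ell(v)\notin P(v)\}$. By Lemma~\ref{lem:label}(a) and (\ref{eq:escape}), $\E|B|\le\delta n$. If a cluster $C$ has label $w$, then $C\setminus B\subseteq P(w)$, and so $|C\setminus B|\le s$. When $|C|>k=2s$, more than half of $C$ thus lies in $B$, and $C$ contains at most $d|C|/2\le d|C\cap B|$ edges. The expected number of edges of the second kind is therefore at most $d\,\E|B|\le\delta dn$.

In total, the expected number of cut edges is at most $5\delta dn=\eps n/10$. Markov's inequality proves Claim~3.

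\begin{algorithm}[ht]
\caption{{\tt Local-Partitioning}$(q)$}\label{alg:local}
Run breadth-first search from $q$, entering only vertices $w$ with $\Label(w)=\Label(q)$\;
As soon as $k+1$ vertices have been entered, stop and \Return $\{q\}$\;
If the search ends before that, \Return the set of entered vertices\;
\end{algorithm}

\medskip\noindent\emph{The local computation.}
Algorithm~\ref{alg:local} returns $f(q)$. The oracle draws $t$ at the outset. It draws the walks of a vertex and the rank of a token when they are first needed, and keeps the labels and ranks in balanced search trees. Deferring independent random choices in this way does not change their distribution.

The search scans the neighbors of at most $k$ vertices, so it needs at most $dk+1$ labels. Each costs $O(mT)$ queries. Since $\delta^{-2}\le T\le s$, we have $mT\le sT^2\le k^3$. The number of queries is therefore
$$O(dkmT)=O\bigl(h^2d^{11}\eps^{-10}\log^3(dh/\eps)\bigr),$$
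and it is also $O(dk^4)$. The running time is bounded by $O(dkmT)$ elementary steps and operations on search trees, each of which holds $O((Q+1)dkm)$ entries. As $d\le k$, this is $O(k^5\log(k(Q+1)))$, which proves Claim~5.
\end{proof}

\paragraph{Remark (minor-free graphs).}
Only the size of the set $Z$ in Lemma~\ref{lem:trap} depends on treewidth. Alon, Seymour, and Thomas~\cite{AST90} proved that for every $r$, there is an integer $a=O(r^{3/2})$ such that, for all $s\ge1$, every $K_r$-minor-free graph on $n$ vertices has a set of at most $an/\sqrt s$ vertices whose removal leaves components of size at most $s$. For these graphs, Lemma~\ref{lem:trap} thus holds with the bound $tan/\sqrt s$. Taking $s=a^2T^4$ in the proof of Lemma~\ref{lem:close} proves that lemma with $\ln(4da^2T^4)$ as the logarithm. Now set
$$R=a/\delta,\qquad T=\lceil36\,\delta^{-2}\ln R\rceil,\qquad s=\lceil(RT)^2\rceil,$$
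and define $\delta$, $m$, and $k$ as before. Then $T\le R^4$ and $4da^2T^4\le R^{18}$, so the left-hand sides of (\ref{eq:close}) and (\ref{eq:escape}) are again at most $\delta dn$ and $\delta n$. The rest of the proof is unchanged. We obtain a partitioning oracle for $K_r$-minor-free graphs that makes $O(dkmT)=\tilde O(r^6d^{17}/\eps^{16})$ queries per answer, and hence a new proof of the main theorem of~\cite{KSS21}.

\begin{thebibliography}{DDMNS26}

\bibitem[AST90]{AST90}
N.~Alon, P.~Seymour, and R.~Thomas.
A separator theorem for graphs with an excluded minor and its applications.
In \emph{STOC}, 1990.

\bibitem[BDKY15]{BDKY15}
I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin.
Disorder, entropy and harmonic functions.
\emph{Annals of Probability}, 43, 2015.

\bibitem[BHM25]{BHM25}
C.~Brena, T.~Hutchcroft, and F.~M\"unch.
Transitive graphs of non-negative Ollivier-Ricci curvature have polynomial growth.
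arXiv:2512.03968, 2025.

\bibitem[Bro97]{Bro97}
A.~Z. Broder.
On the resemblance and containment of documents.
In \emph{Compression and Complexity of Sequences}, 1997.

\bibitem[CT06]{CT06}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}.
Wiley, second edition, 2006.

\bibitem[DDMNS26]{DDMNS26}
E.~Davies, A.~Dhawan, A.~Methuku, H.~Nguyen, and J.~Seo.
Fractional colorings of $K_r$-free graphs with local demands.
arXiv:2611.04297, 2026.

\bibitem[EH23]{EH23}
P.~Easo and T.~Hutchcroft.
The critical percolation probability is local.
arXiv:2310.10983, 2023.

\bibitem[EHNO11]{EHNO11}
A.~Edelman, A.~Hassidim, H.~N. Nguyen, and K.~Onak.
An efficient partitioning oracle for bounded-treewidth graphs.
In \emph{APPROX-RANDOM}, 2011. arXiv:1106.4587.

\bibitem[EK10]{EK10}
A.~Erschler and A.~Karlsson.
Homomorphisms to $\mathbb R$ constructed from random walks.
\emph{Annales de l'Institut Fourier}, 60, 2010.

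\bibitem[GR02]{GR02}
O.~Goldreich and D.~Ron.
Property testing in bounded degree graphs.
\emph{Algorithmica}, 32, 2002.

\bibitem[HKNO09]{HKNO09}
A.~Hassidim, J.~A. Kelner, H.~N. Nguyen, and K.~Onak.
Local graph partitions for approximation and testing.
In \emph{FOCS}, pages 22--31, 2009.

\bibitem[HL24]{HL24}
T.~Hutchcroft and I.~M. Lopez.
A relation between isoperimetry and total variation decay with applications to graphs of non-negative Ollivier-Ricci curvature.
arXiv:2411.04988, 2024.

\bibitem[KLS26]{KLS26}
A.~Kumar, A.~Lahiri, and C.~Seshadhri.
Reducing the randomness in partition oracles for bounded degree minor-free graphs.
arXiv:2605.23509, 2026.

\bibitem[KSS21]{KSS21}
A.~Kumar, C.~Seshadhri, and A.~Stolman.
Random walks and forbidden minors III: $\poly(d\eps^{-1})$-time partition oracles for minor-free graph classes.
In \emph{FOCS}, pages 257--268, 2021. arXiv:2102.00556.

\bibitem[LR15]{LR15}
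R.~Levi and D.~Ron.
A quasi-polynomial time partition oracle for graphs with an excluded minor.
\emph{ACM Transactions on Algorithms}, 11, 2015. arXiv:1302.3417.

\bibitem[LS21]{LS21}
R.~Levi and N.~Shoshan.
Testing Hamiltonicity (and other problems) in minor-free graphs.
arXiv:2102.11728, 2021.

\bibitem[Oza18]{Oza18}
N.~Ozawa.
A functional analysis proof of Gromov's polynomial growth theorem.
\emph{Annales Scientifiques de l'\'Ecole Normale Sup\'erieure}, 51, 2018.

\bibitem[RS86]{RS86}
N.~Robertson and P.~D. Seymour.
Graph minors. II. Algorithmic aspects of tree-width.
\emph{Journal of Algorithms}, 7, 1986.

\end{thebibliography}

\end{document}
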